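\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\title[A direct proof of Wiersma's theorem]{A direct proof of Wiersma's theorem on tensor products of group $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\mc}{\mathcal}

\begin{document}

\begin{abstract}
Wiersma proved that $C^*_\pi(\Gamma_1)\otimes C^*_{\ell^p}(\Gamma_2)$ carries $2^{\aleph_0}$ distinct $C^*$-norms whenever the discrete groups $\Gamma_1$ and $\Gamma_2$ contain $\F_2$, the representation $\pi$ weakly contains the regular representation, and $2\leq p<\infty$. We give a short self-contained proof. For each $q\geq p$ we define a $C^*$-norm in which the average of $n$ free generators and their inverses has size $(2n)^{-1/q}$, up to a factor of $2$. The same estimates give his nonuniqueness theorem for arbitrary nonamenable groups.
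\end{abstract}

\maketitle

\section{Introduction}

Every $C^*$-norm on the algebraic tensor product $\mc A\otimes\mc B$ of two $C^*$-algebras lies between the spatial norm $\|\cdot\|_{\min}$ and the maximal norm $\|\cdot\|_{\max}$. Takesaki discovered that these two norms differ on $C^*_r(\F_2)\otimes C^*_r(\F_2)$ \cite{t}, and by a theorem of Lance the reduced $C^*$-algebra of a nonamenable discrete group is never nuclear \cite{l}. Once the extreme norms differ, one may ask how many others there are. Ozawa and Pisier found a continuum of them in several cases, among which is $C^*_r(\F_n)\otimes C^*_r(\F_n)$ for $n\geq2$ \cite{op}.

Wiersma \cite{w} treated much more general group $C^*$-algebras. Let $\pi$ be a representation of a discrete group $\Gamma_1$ which weakly contains the regular representation, and for $2\leq p<\infty$ let $C^*_{\ell^p}(\Gamma_2)$ be the algebra of Brown and Guentner \cite{bg}, which is $C^*_r(\Gamma_2)$ when $p=2$. He showed that $C^*_\pi(\Gamma_1)\otimes C^*_{\ell^p}(\Gamma_2)$ has more than one $C^*$-norm if $\Gamma_1=\Gamma_2$ is nonamenable, and has $2^{\aleph_0}$ distinct $C^*$-norms if both groups contain $\F_2$. The purpose of this note is to prove these two theorems directly.

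The proof in \cite{w} describes tensor norms by means of the coefficient spaces of Eymard and Arsac, and restricts these spaces to a diagonal copy of $\F_2$ with the help of a theorem on induced $\ell^p$-representations \cite{w2}. It then appeals to Okayasu's theorem that the algebras $C^*_{\ell^q}(\F_2)$, $q\geq 2$, are canonically distinct \cite{o}, a result also obtained by Higson and by Ozawa. Okayasu's proof in turn requires an $\ell^q$ version of Haagerup's inequality for words of every length. Samei and Wiersma later found a softer way to get a continuum of these algebras, by using products of coefficient spaces to show that the norms depend continuously on $q$ \cite{sw}. Anderson-Sackaney, Brannan, Spronk and Wiersma have carried that approach over to quantum groups, and they obtain a continuum of tensor norms for nonamenable discrete quantum groups of Kac type with the integrable Haagerup property \cite[Theorem 5.9]{absw}.

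We keep two ideas from \cite{w}: to work on a diagonal subgroup, and to index the norms by the summability of coefficients there. The simplification comes from taking this subgroup to be $\F_\infty$, looking only at words of length one, and letting the number of generators grow. If $\mu_S$ is the average over a set $S$ consisting of finitely many free generators and their inverses, then our norms satisfy
$$ |S|^{-1/q}\leq\|\mu_S\|_q\leq 2\,|S|^{-1/q},$$
so that $q$ can be read off from the norm. Ozawa and Pisier also test their norms on such elements, but with $S$ fixed, and they rely on an exact computation. Here a constant factor does no harm. The upper bound comes from H\"older's inequality, and the lower bound from evaluating a single state, given by one of Haagerup's positive definite functions (these are used in \cite{o} as well). Coefficient spaces, induced representations, Haagerup's inequality and continuity in $q$ play no part, and no theorem about the algebras $C^*_{\ell^q}$ is needed.

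We take for granted the spectral theorem, the GNS construction and the basic facts on $\|\cdot\|_{\min}$ and $\|\cdot\|_{\max}$, for which see \cite{bo}. The only other result quoted without proof is Kesten's criterion for amenability, and the theorem on groups containing $\F_2$ does not use it. Section 2 fixes notation and proves the one inequality that we need. Section 3 contains the two theorems, followed by a remark which shows that for $p=2$ it is enough that $\Gamma_1$ be nonamenable and $\Gamma_2$ contain $\F_2$.

\section{Summable coefficients}

Groups are discrete, except in the last remark, and their representations are unitary. If $\theta$ is a representation of $G$, we write $C^*_\theta(G)$ for the norm closure of $\theta(\C[G])$ and $\theta_{x,x}(s)=\langle\theta(s)x,x\rangle$ for the coefficient of a vector $x$. A representation $\pi$ weakly contains $\theta$ if $\|\theta(f)\|\leq\|\pi(f)\|$ for all $f\in\C[G]$. Left regular representations are denoted by $\lambda$. Decomposing into cosets shows that $\|\lambda(f)\|$ may be computed in any subgroup containing the support of $f$.

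We say that $\theta$ is \emph{$q$-summable on} a subgroup $H$ of $G$ if the vectors $x$ with $\theta_{x,x}|_H\in\ell^q(H)$ span a dense subspace. Following \cite{bg}, $\theta$ is an \emph{$\ell^p$-representation} if $\theta_{x,x}\in\ell^p(G)$ for all $x$ in a dense subspace, and $C^*_{\ell^p}(G)$ is the completion of $\C[G]$ for the supremum of the seminorms $\|\theta(\cdot)\|$ over all such $\theta$. This class of representations contains $\lambda$ and is closed under direct sums. Hence $C^*_{\ell^p}(G)=C^*_\sigma(G)$ for some $\ell^p$-representation $\sigma$ containing $\lambda$.

For a nonempty finite set $S=S^{-1}$ in $G$, put $\mu_S=\frac1{|S|}\sum_{s\in S}s\in\C[G]$. We shall use the following classical facts. In (b) and (c), the set $S$ consists of a basis of a free subgroup $F$ of $G$ together with the inverses of its elements, $d=|S|$, and $|s|$ is the word length in $F$.

\begin{itemize}
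\item[(a)] (Kesten \cite{k2}) A nonamenable group contains a finite set $S=S^{-1}$ with $\|\lambda(\mu_S)\|<1$.

\item[(b)] (Kesten \cite{k1}) $\|\lambda(\mu_S)\|\leq 2/\sqrt d$.

\noindent Indeed, define $P$ on $\ell^2(F)$ by letting $P\delta_t$ be the sum of the $\delta_{st}$ with $s\in S$ and $|st|>|t|$. The vectors $P\delta_t$ are orthogonal and have norm at most $\sqrt d$, so $\|P\|\leq\sqrt d$. Moreover $d\,\lambda(\mu_S)=P+P^*$.

\item[(c)] (Haagerup \cite{h}) For $0<r<1$, the function $\varphi$ which equals $r^{|s|}$ on $F$ and vanishes off $F$ is positive definite on $G$.

\noindent We recall the well-known proof by percolation (compare \cite{mr}). The edges $\{g,gs\}$, for $g\in G$ and $s\in S$, form a forest. If each is kept independently with probability $r$, then $g$ and $h$ lie in the same component with probability $\varphi(g^{-1}h)$. So for $f\in\C[G]$, the sum $\sum_{g,h}\overline{f(g)}f(h)\varphi(g^{-1}h)$ is the expectation of $\sum_C|\sum_{g\in C}f(g)|^2\geq0$, where $C$ runs over the components.
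\end{itemize}

The inequality below is known. Samei and Wiersma derive it by interpolation between algebras of pseudofunctions \cite[Section 3]{sw}, and the case $q=2$ is contained in \cite{chh}. We obtain it directly from the moment argument of Cowling, Haagerup and Howe \cite{chh}, which is also used in \cite[Lemma 3.2]{o}.

\begin{prop}\label{holder}
Let $2\leq q<\infty$ and let $\theta$ be $q$-summable on $H$. Then every self-adjoint $f\in\C[H]$ satisfies
$$\|\theta(f)\|\leq\|f\|_{\ell^1(H)}^{1-2/q}\,\|\lambda(f)\|^{2/q}.$$
In particular, if $q=2$ then $\theta|_H$ extends to a $*$-representation of $C^*_r(H)$.
\end{prop}

\begin{proof}
Call the right-hand side $c$, and let $x$ be a vector for which $u=\theta_{x,x}|_H$ lies in $\ell^q(H)$. The convolution power $f^k$ equals $\lambda(f)^k\delta_e$, so H\"older's inequality with $(1-\frac2q)+\frac1q+\frac1q=1$ gives
$$|\langle\theta(f)^kx,x\rangle|\leq\sum_{s\in H}|f^k(s)|\,|u(s)|
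\leq\|f^k\|_{\ell^1(H)}^{1-2/q}\,\|f^k\|_{\ell^2(H)}^{2/q}\,\|u\|_{\ell^q(H)}\leq c^k\|u\|_{\ell^q(H)}.$$
As this holds for all even $k$, the spectral measure of $\theta(f)$ at $x$ is supported in $[-c,c]$. Thus the spectral projection of $\theta(f)$ for $[-c,c]$ fixes a set of vectors with dense span, and so is the identity. For the last assertion, apply the inequality to $f^*f$ with $f\in\C[H]$ arbitrary.
\end{proof}

\section{The tensor norms}

Let $G=\Gamma_1\times\Gamma_2$, and regard $\Gamma_1$ and $\Gamma_2$ as normal subgroups of $G$. Throughout this section
$$\mc A=C^*_\pi(\Gamma_1)\qquad\text{and}\qquad\mc B=C^*_\sigma(\Gamma_2),$$
where $\pi$ and $\sigma$ weakly contain the regular representations and $\sigma$ is an $\ell^p$-representation for some $p\in[2,\infty)$. For instance, $\mc A$ may be $C^*_r(\Gamma_1)$ or $C^*(\Gamma_1)$, and $\mc B$ may be $C^*_r(\Gamma_2)$ or $C^*_{\ell^p}(\Gamma_2)$. We view $\C[G]=\C[\Gamma_1]\otimes\C[\Gamma_2]$ inside $\mc A\otimes\mc B$, so that a unital $*$-representation of $\mc A\otimes \mc B$ restricts to a representation of $G$.

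Suppose that $\Delta$ is a subgroup of $G$ on which the projection to $\Gamma_2$ is injective. For $q\in[p,\infty)$ and $z\in\mc A\otimes\mc B$, define
$$\|z\|_q=\sup_\theta\|\theta(z)\|,$$
where $\theta$ ranges over the unital $*$-representations of $\mc A\otimes\mc B$ which are $q$-summable on $\Delta$. The spatial representation is one of these, because the coefficient of $x\otimes y$ at $(s,t)\in\Delta$ has modulus at most $\|x\|^2|\sigma_{y,y}(t)|$ and $\ell^p\subset\ell^q$. Therefore $\|\cdot\|_{\min}\leq\|\cdot\|_q\leq\|\cdot\|_{\max}$, and $\|\cdot\|_q$ is a $C^*$-norm. By Proposition \ref{holder},
\begin{equation}\label{upper}
\|\mu_S\|_q\leq\|\lambda(\mu_S)\|^{2/q}\qquad\text{for every nonempty finite set $S=S^{-1}$ in $\Delta$.}
\end{equation}
Lower bounds come from positive definite functions. We write $\varphi(f)=\sum_s f(s)\varphi(s)$ for $f\in\C[G]$.

\begin{lemma}\label{lower}
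Let $\varphi$ be a positive definite function on $G$ with $\varphi(e)=1$ whose restrictions to $\Gamma_1$ and $\Gamma_2$ are square summable, and let $f\in\C[G]$. Then $|\varphi(f)|\leq\|f\|_{\max}$. If in addition $\varphi\in\ell^q(G)$, where $p\leq q<\infty$, then $|\varphi(f)|\leq\|f\|_q$.
\end{lemma}

\begin{proof}
Let $\theta$ be the GNS representation of $\varphi$, with cyclic unit vector $x$. Then $|\varphi(f)|\leq\|\theta(f)\|$. The vectors $\theta(g)x$, $g\in G$, have dense span, and their coefficients are the functions $s\mapsto\varphi(g^{-1}sg)$. Conjugation by $g$ permutes $\Gamma_i$, so $\theta$ is $2$-summable on $\Gamma_i$ for $i=1,2$. By Proposition \ref{holder}, the restrictions $\theta|_{\Gamma_1}$ and $\theta|_{\Gamma_2}$ extend to the reduced $C^*$-algebras, and hence to $\mc A$ and $\mc B$. Their ranges commute, so $\theta$ extends to $\mc A\otimes\mc B$. If $\varphi\in\ell^q(G)$, then the same coefficients lie in $\ell^q(G)$, and $\theta$ is $q$-summable on $\Delta$.
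\end{proof}

The first of Wiersma's theorems follows by applying the lemma to the indicator function of the diagonal. This function is a coefficient of the two-sided regular representation used by Takesaki \cite{t}.

\begin{theorem}[{\cite[Theorem 3.2]{w}}]\label{two}
If $\Gamma_1=\Gamma_2$ is nonamenable, then $\|\cdot\|_{\min}\neq\|\cdot\|_{\max}$ on $\mc A\otimes\mc B$.
\end{theorem}

\begin{proof}
Let $\Delta$ be the diagonal, and use (a) to choose $S\subset\Delta$ with $\|\lambda(\mu_S)\|<1$. The positive definite function $1_\Delta$ restricts to $\delta_e$ on each factor. By \eqref{upper} and Lemma \ref{lower},
\[\|\mu_S\|_{\min}\leq\|\mu_S\|_p<1=1_\Delta(\mu_S)\leq\|\mu_S\|_{\max}.\qedhere\]
\end{proof}

For the main theorem we replace $1_\Delta$ by a function which decays along $\Delta$.

\begin{theorem}[{\cite[Theorem 3.3]{w}}]\label{continuum}
If $\Gamma_1$ and $\Gamma_2$ contain noncommutative free groups, then there are $2^{\aleph_0}$ distinct $C^*$-norms on $\mc A\otimes\mc B$.
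\end{theorem}

\begin{proof}
Since $\F_2$ contains $\F_\infty$, we can choose free families $a_1,a_2,\ldots$ in $\Gamma_1$ and $b_1,b_2,\ldots$ in $\Gamma_2$. The elements $g_i=(a_i,b_i)$ freely generate a subgroup $\Delta$ of $G$ which meets each factor trivially. We show that the associated norms $\|\cdot\|_q$, $q\in[p,\infty)$, are pairwise distinct.

Let $S=\{g_1^{\pm1},\ldots,g_n^{\pm1}\}$ and $d=2n$, and let $\varphi$ be the function in (c) with $r=d^{-1/q}$. It restricts to $\delta_e$ on each factor, it satisfies $\varphi(\mu_S)=d^{-1/q}$, and
$$\sum_{s\in G}\varphi(s)^q=1+\sum_{k\geq1}d(d-1)^{k-1}d^{-k}=1+d<\infty.$$
Using Lemma \ref{lower} on the left, and \eqref{upper} together with (b) on the right, we get
\begin{equation}\label{main}
d^{-1/q}\leq\|\mu_S\|_q\leq\big(2/\sqrt d\,\big)^{2/q}\leq 2\,d^{-1/q}.
\end{equation}
If $p\leq q<q'$, it follows that $\|\mu_S\|_q<\|\mu_S\|_{q'}$ as soon as $d^{1/q-1/q'}>2$.
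\end{proof}

\begin{remark}
When $\mc B=C^*_r(\Gamma_2)$ and $\Gamma_2$ contains $\F_2$, Theorem \ref{continuum} holds for every nonamenable $\Gamma_1$. This extension was suggested by an estimate of Zhao, Dong and Tao, who prove that $\mc A\otimes C^*_r(\F_2)$ has at least two $C^*$-norms for every nonnuclear $C^*$-algebra $\mc A$ \cite[Lemma 2.4 and Theorem 3.1]{zdt}.

To see it, take $p=2$ and use (a) to choose $T\subset\Gamma_1$ with $\rho=\|\lambda(\mu_T)\|<1$. Note that $|T|\geq 2$. Choose a free family $(b_w)$ in $\Gamma_2$ indexed by the nonempty finite strings $w=(t_1,\ldots,t_n)$ of elements of $T$. The elements $g_w=(t_1\cdots t_n,b_w)$ freely generate a group $\Delta$ which projects injectively to $\Gamma_2$. Let $S$ consist of the $g_w^{\pm1}$ with $w$ of length $n$, so that $d=2|T|^n$, and let $\varphi\in\ell^q(G)$ be as in the last proof. We still have $\varphi|_{\Gamma_1}=\delta_e$. The projection to $\Gamma_1$ sends $\mu_S$ to $\mu_T^n$, so at most $d^k\mu_T^{nk}(e)\leq(d\rho^n)^k$ reduced words of length $k$ in $S$ lie in $\Gamma_2$. Hence
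$$\sum_{s\in\Gamma_2}\varphi(s)^2\leq\sum_{k\geq0}\big(d^{1-2/q}\rho^n\big)^k.$$
For $q$ in some interval $[2,2+\varepsilon)$ we have $|T|^{1-2/q}\rho<1$, and then this sum is finite for all large $n$. For such $q$ and $n$, Lemma \ref{lower} applies and \eqref{main} holds. The norms $\|\cdot\|_q$ with $q\in[2,2+\varepsilon)$ are therefore distinct.
\end{remark}

\begin{remark}
The locally compact versions in \cite[Remark 3.4]{w} follow from the discrete case. For $i=1,2$, let $K_i$ be a compact open normal subgroup of a locally compact group $G_i$, and let $\pi$ weakly contain the regular representation of $G_1$. The normalized Haar measure of $K_i$ is a central projection $e_i\in L^1(G_i)$ with $e_iL^1(G_i)=\ell^1(G_i/K_i)$. Thus $e_1C^*_\pi(G_1)$ is a completion of $\ell^1(G_1/K_1)$ in a norm at least as large as the reduced one, and $e_2C^*_r(G_2)=C^*_r(G_2/K_2)$. Each $C^*$-norm $\alpha$ on the tensor product of these two direct summands extends to the $C^*$-norm $z\mapsto\max\{\|z\|_{\min},\alpha((e_1\otimes e_2)z)\}$ on $C^*_\pi(G_1)\otimes C^*_r(G_2)$. So the conclusions of Theorems \ref{two} and \ref{continuum} hold for this tensor product whenever the groups $G_i/K_i$ satisfy their hypotheses.
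\end{remark}

\begin{thebibliography}{99}

\bibitem{absw} B. Anderson-Sackaney, M. Brannan, N. Spronk and M. Wiersma, \emph{Exotic quantum group and quantum hypergroup $C^*$-norms}, arXiv:2612.31612.

\bibitem{bg} N. P. Brown and E. Guentner, \emph{New $C^*$-completions of discrete groups and related spaces}, Bull. Lond. Math. Soc. \textbf{45} (2013), 1181--1193.

\bibitem{bo} N. P. Brown and N. Ozawa, \emph{$C^*$-algebras and finite-dimensional approximations}, Graduate Studies in Mathematics 88, Amer. Math. Soc., 2008.

\bibitem{chh} M. Cowling, U. Haagerup and R. Howe, \emph{Almost $L^2$ matrix coefficients}, J. Reine Angew. Math. \textbf{387} (1988), 97--110.

\bibitem{h} U. Haagerup, \emph{An example of a non nuclear $C^*$-algebra, which has the metric approximation property}, Invent. Math. \textbf{50} (1979), 279--293.

\bibitem{k1} H. Kesten, \emph{Symmetric random walks on groups}, Trans. Amer. Math. Soc. \textbf{92} (1959), 336--354.

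\bibitem{k2} H. Kesten, \emph{Full Banach mean values on countable groups}, Math. Scand. \textbf{7} (1959), 146--156.

\bibitem{l} E. C. Lance, \emph{On nuclear $C^*$-algebras}, J. Funct. Anal. \textbf{12} (1973), 157--176.

\bibitem{mr} C. Mukherjee and K. Recke, \emph{Haagerup property and group-invariant percolation}, arXiv:2303.17429.

\bibitem{o} R. Okayasu, \emph{Free group $C^*$-algebras associated with $\ell_p$}, Internat. J. Math. \textbf{25} (2014); arXiv:1203.0800.

\bibitem{op} N. Ozawa and G. Pisier, \emph{A continuum of $C^*$-norms on $\mathbb B(H)\otimes\mathbb B(H)$ and related tensor products}, Glasg. Math. J. \textbf{58} (2016); arXiv:1404.7088.

\bibitem{sw} E. Samei and M. Wiersma, \emph{Exotic $C^*$-algebras of geometric groups}, arXiv:1809.07007.

\bibitem{t} M. Takesaki, \emph{On the cross-norm of the direct product of $C^*$-algebras}, T\^ohoku Math. J. \textbf{16} (1964), 111--122.

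\bibitem{w} M. Wiersma, \emph{$C^*$-norms for tensor products of discrete group $C^*$-algebras}, arXiv:1406.2654.

\bibitem{w2} M. Wiersma, \emph{Exotic group $C^*$-algebras}, arXiv:1403.5223.

\bibitem{zdt} Y. Zhao, Z. Dong and J. Tao, \emph{LLP and WEP for reduced group $C^*$-algebras}, arXiv:2612.43508.

\end{thebibliography}

\end{document}
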